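\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont,enumerate,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\1}{{\mathds 1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G_\beta}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Rz}[1]{\textup{(R$_{#1}$)}}
\newcommand{\RR}[1]{\textup{(RR$_{#1}$)}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Riesz transform and spectral dimension]{Under a slow diffusion, the Riesz
transform can be bounded on $L^p$ up to the spectral dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider doubling graphs whose Markov kernel has sub-Gaussian upper bounds with
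escape rate $r^\beta$, $\beta>2$. We find, borderline cases included, the pairs
$(p,\gamma)$ for which the inequality $\|\nabla f\|_p\lesssim\|\Delta^\gamma f\|_p$,
or its reverse, holds on all these graphs, and the pairs for which it holds on none.
We also prove that in volume dimension $D$ the Riesz transform can be bounded on
$L^p$, for a given $p>2$, if and only if $p<2D/\beta$. Under the matching Poincar\'e
inequality it is unbounded for every $p>2$. This sharpens and partly corrects a
theorem of Feneuil, and disproves two of his conjectures.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Riesz transform, reverse inequalities, sub-Gaussian
estimates, spectral dimension, Laakso graphs.

\tableofcontents

\section{Introduction}

In $\mathbb R^n$, the norms $\|\nabla f\|_p$ and $\|\Delta^{1/2}f\|_p$ are equivalent
for all $p\in(1,\infty)$. On a manifold, or on a graph with Markov operator $P$ and
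Laplacian $\Delta=I-P$, they still agree for $p=2$. What survives for other $p$ is a
question that goes back to Strichartz \cite{Str83}. When the diffusion is slow, other
powers of $\Delta$ are relevant too \cite{Che15}. For $p\in(1,\infty)$ and
$\gamma\in[0,1]$, we therefore study on graphs the inequalities
\begin{gather}
\|\nabla f\|_p\le C\|\Delta^\gamma f\|_p, \tag{R$_{p,\gamma}$}\\
\|\Delta^\gamma f\|_p\le C\|\nabla f\|_p. \tag{RR$_{p,\gamma}$}
\end{gather}
Here are the results closest to ours.
\begin{enumerate}[(i)]
\item For $p\le2$, \Rz{p,1/2} follows from doubling and Gaussian \cite{CD99,Russ00} or
sub-Gaussian \cite{CCFR17} upper bounds. On complete manifolds no assumption is needed
\cite{CJLL26}; see also \cite{Wan26} for graphs.
\item On Vicsek graphs, \Rz{p,1/2} fails for $p>2$ \cite{CCFR17}. For these graphs and
their cable systems, the critical value of $\gamma$ is
$\gamma_V(p):=\frac1\beta+\frac1p(1-\frac2\beta)$, where $r^\beta$ is the escape rate
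\cite{DR24,Fen26}.
\item Baudoin, A.~Chen and L.~Chen treat Ahlfors regular metric trees \cite{BCC26a}, and
local trees that are Gaussian at large scales \cite{BCC26b}.
\end{enumerate}

The only statement we know that covers all slow diffusions is
\cite[Theorem 1.3]{Fen25}. It concerns the class $\G$ of doubling graphs with an
analytic Markov semigroup, non-degenerate transitions and sub-Gaussian upper bounds of
exponent $\beta$ (see Section~\ref{Sdef}). It asserts \Rz{p,\gamma} for
$\gamma\le\min\{\frac12,\frac1p\}$ and its failure for
$\gamma>\max\{\min\{\frac1p,1-\frac1\beta\},\gamma_V(p)\}$, together with the dual
statements for the reverse inequality. In particular, the Riesz transform would be
unbounded on $L^p$ whenever $p>2$ and $\beta>2$.

Our main result is the optimal form of that theorem.

\begin{theorem}\label{ThA}
Let $\beta>2$, $p\in(1,\infty)$ and $\gamma\in[0,1]$.
\begin{enumerate}[i.]
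\item \Rz{p,\gamma} holds on every graph of $\G$ if and only if either $p\le2$ and
$\gamma\le\frac12$, or $p>2$ and $\gamma<\frac1p$.
\item \RR{p,\gamma} holds on every graph of $\G$ if and only if either $p\ge2$ and
$\gamma\ge\frac12$, or $p<2$ and $\gamma>\frac1p$.
\item \RR{p,\gamma} fails on every graph of $\G$ if and only if $\gamma<\frac12$ and
$\gamma\le\max\{\frac1p,\frac1\beta\}$.
\item \Rz{p,\gamma} fails on every graph of $\G$ if and only if $\gamma>\frac12$ and
$\gamma\ge\min\{\frac1p,1-\frac1\beta\}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{ThA} adds the critical lines to the region of failure in \cite{Fen25}, for
\Rz{p,\gamma} when $p<2$ and for \RR{p,\gamma} when $p>2$, and it shows that nothing more
can be added. It also contradicts \cite{Fen25} in two places. For $p>2$, the inequality
\Rz{p,\gamma} can hold when $\gamma_V(p)<\gamma\le\frac12$, and it can fail when
$\gamma=\frac1p$; the dual assertions are affected in the same way. Both discrepancies
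come from the interpolation statement \cite[Theorem 3.1]{Fen25}. For inequalities with
the gradient on the right, that statement presupposes that the homogeneous Sobolev spaces
of the graph interpolate. It is also applied with an $L^\infty$ endpoint, where imaginary
powers of $\Delta$ need not be bounded. The results that we borrow from \cite{Fen25} do
not depend on it.

It remains to decide when a slow diffusion does rule out the Riesz transform. The
threshold is the spectral dimension $2D/\beta$.

\begin{theorem}\label{ThB}
Let $\beta>2$ and $D>0$.
\begin{enumerate}[i.]
\item If $\Gamma\in\G$ has dimension at most $D$, then \Rz{p,1/2} fails for every $p>2$
such that $p\ge2D/\beta$.
\item Suppose that $\Gamma\in\G$ has dimension at most $\beta$, or satisfies the
Poincar\'e inequality \eqref{PI}. Then \Rz{p,1/2} holds exactly for $p\le2$, and
\RR{p,1/2} holds exactly for $p\ge2$.
\item If $2<p_0<2D/\beta$, there is $\Gamma\in\G$ with $V(x,r)\approx r^D$ on which
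\Rz{p,1/2} holds for all $p\in(1,p_0]$ and \RR{p,1/2} holds for all $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

Thus, among graphs of $\G$ with $V(x,r)\approx r^D$, the final conclusion of
\cite[Theorem 1.3]{Fen25} is always true if $D\le\beta$, and it has counterexamples for
every $D>\beta$. By \textit{ii.}, it is also true under two-sided sub-Gaussian bounds,
since these imply \eqref{PI}.

Item \textit{iii.} disproves Conjectures B and D of \cite{Fen25}. Conjecture B predicts
Gaussian upper bounds on a doubling graph as soon as \Rz{p,1/2} holds for some $p>2$. On
our graph, \eqref{tail} and the Cauchy--Schwarz inequality give
$p_{2k}(x,x)\gtrsim k^{-D/\beta}$, which is much larger than $k^{-D/2}$. Conjecture D
predicts that $\beta=2$ or $D=\beta-1$ if \RR{p,\gamma} holds for all $p<2$ and all
$\gamma$ above the Vicsek exponent. Our graph has $D>\beta>2$ and satisfies
\RR{p,\gamma} for all $\gamma\ge\frac12$.

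The idea behind \textit{iii.} is that a few edges can change the distance without
changing the diffusion. We start from a Laakso graph \cite{Laa00,Bar04} of dimension
$2D/\beta$ and add sparse shortcuts at all scales. Shortcuts of this kind were used in
metric geometry by Le Donne, Li and Rajala \cite{LLR17}, and in Laakso spaces by Bate and
Wald \cite{BW25}. To reach the Riesz transform we follow Auscher and Coulhon \cite{AC05},
who combine a reverse inequality with a bound on the Hodge projector. The chaining
argument for \textit{ii.} is modelled on the proof by Kajino and Murugan \cite{KM20} that
energy measures are singular. Deducing lower bounds on the kernel from gradient bounds,
as we do for \textit{i.}, is in the spirit of \cite{Cou03}. The example for
$\gamma=\frac1p$ is a critical variant of the connected sum in \cite{CD99}.

\medskip
\noindent{\bf Questions.} We do not settle the following.
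\begin{enumerate}[A.]
\item Do both theorems hold on Riemannian manifolds?

\emph{Comment:} We only treat graphs. The proof of \cite[Theorem 1.4]{Fen25} for
manifolds uses the same interpolation statement.
\item What are the optimal regions among graphs that satisfy \eqref{PI}?

\emph{Comment:} Theorem~\ref{ThB} decides the line $\gamma=\frac12$.
\end{enumerate}

\noindent{\bf Notation.} $A\lesssim B$ stands for $A\le CB$, where $C$ may depend on the
graph and the exponents but not on functions, points or scales. We use $A\approx B$ for a
two-sided bound, and $p'$ for the conjugate exponent of $p$. Functions are real-valued. A
set is $s$-separated if its points are at mutual distance greater than $s$.

\section{Definitions in graphs}\label{Sdef}

Let $\Gamma$ be a countably infinite set with a symmetric weight $\mu_{xy}\ge0$. We write
$x\sim y$ if $\mu_{xy}>0$, we allow loops, and we assume that the resulting graph is
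connected. Let $d$ be the graph distance, $m(x)=\sum_y\mu_{xy}$,
$B(x,r)=\{y: d(x,y)\le r\}$ and $V(x,r)=m(B(x,r))$. Norms, the scalar product and the
averages $f_B=\fint_Bf$ refer to $m$. The random walk $(X_k)$ has Markov operator
$Pf(x)=m(x)^{-1}\sum_y\mu_{xy}f(y)$, and $p_k$ is the kernel of $P^k$ with respect to
$m$. We set $\Delta=I-P$, $\E(f,g)=\langle\Delta f,g\rangle$ and
\[
\nabla f(x)=\Big(\frac1{2m(x)}\sum_y\mu_{xy}|f(x)-f(y)|^2\Big)^{1/2},
\]
so that $\|\nabla f\|_2^2=\E(f,f)=\|\Delta^{1/2}f\|_2^2$.

The class $\G$ consists of the graphs of bounded degree with the following properties.
\begin{itemize}
\item {\bf Non-degeneracy:} $\mu_{xy}\gtrsim m(x)$ whenever $x\sim y$ and $x\ne y$.
\item {\bf Analyticity:} $\|\Delta P^k\|_{2\to2}\lesssim(k+1)^{-1}$.
\item {\bf Doubling:} $V(x,2r)\lesssim V(x,r)$.
\item {\bf Sub-Gaussian upper bound:} for $k\ge1$,
\begin{equation}\label{UE}\tag{UE$_\beta$}
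p_k(x,y)\lesssim\frac1{V(x,k^{1/\beta})}
\exp\Big(-c\Big[\frac{d(x,y)^\beta}k\Big]^{\frac1{\beta-1}}\Big).
\end{equation}
\end{itemize}
On such a graph, $\|\nabla f\|_p^p\approx\sum_{x,y}\mu_{xy}|f(x)-f(y)|^p$. We say that
$\Gamma$ has \emph{dimension at most $D$} if $V(x,\lambda r)\lesssim\lambda^DV(x,r)$ for
$\lambda,r\ge1$. By doubling, this holds for some $D$. The Poincar\'e inequality reads
\begin{equation}\label{PI}\tag{PI$_\beta$}
\fint_{B(x,r)}|f-f_{B(x,r)}|^2\lesssim r^\beta\fint_{B(x,Cr)}|\nabla f|^2
\qquad(r\ge1).
\end{equation}
A graph is \emph{lazy} if $\mu_{xx}=\sum_{y\ne x}\mu_{xy}$ for all $x$. The spectrum of
$P$ then lies in $[0,1]$, so analyticity is automatic. We use the following known results.

\begin{proposition}\label{known}
Let $\Gamma\in\G$, $p\in(1,\infty)$ and $\gamma\in[0,1]$.
\begin{enumerate}[(a)]
\item \Rz{p,1/2} holds if $p\le2$ \cite{CCFR17}.
\item \Rz{p,\gamma} implies \RR{p',1-\gamma} \cite[Theorem 3.2]{Fen25}.
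\item $k|p_{k+1}-p_k|$ obeys the same bound as $p_k$ in \eqref{UE}
\cite[Theorem 1.1]{Dun06}.
\item If $f$ is supported in a ball of radius $r\ge1$, then
\cite[Proposition 4.6]{Fen25}
\begin{equation}\label{FK}
\|f\|_p\lesssim r^{\beta\gamma}\|\Delta^\gamma f\|_p.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.1]{Tel06}; see also \cite{GT02}}]\label{Telcs}
Let $\Gamma$ be lazy, doubling and non-degenerate. Suppose that the mean exit time from
$B(x,r)$ of the walk started at $x$ is $\approx r^\beta$ for $r\ge1$. Then each of the
following conditions implies \eqref{UE}:
\begin{enumerate}[(a)]
\item $p_k(x,x)\lesssim1/V(x,k^{1/\beta})$;
\item $u(x)\lesssim\fint_{B(x,r)}u$ whenever $u\ge0$ is harmonic in $B(x,r)$.
\end{enumerate}
\end{proposition}

\section{Basic tools}

In this section $\Gamma\in\G$. Summing \eqref{UE} and Proposition~\ref{known}(c) over
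annuli gives
\begin{equation}\label{tail}
\sum_{y:\,d(x,y)\ge\rho}\big(p_k+k|p_{k+1}-p_k|\big)(x,y)\,m(y)
\lesssim e^{-c\rho/k^{1/\beta}}\qquad(k\ge1).
\end{equation}
Put $\M_sF(x)=\sup_{\tau\ge s}\fint_{B(x,\tau)}F$. In the same way, for $F\ge0$, $k\ge0$
and $s=(k+1)^{1/\beta}$,
\begin{equation}\label{PM}
P^kF(x)\lesssim\M_sF(x)\lesssim\sup_z\fint_{B(z,s)}F.
\end{equation}
For $0<\alpha<1$, the binomial series reads
\begin{equation}\label{binom}
\Delta^\alpha=\sum_{k\ge1}c_k(I-P^k),\qquad c_k\approx k^{-1-\alpha}.
\end{equation}
Hence $\Delta^\alpha$ is bounded on $L^q$ for $1\le q\le\infty$. So \Rz{p,\gamma}
persists when $\gamma$ decreases, \RR{p,\gamma} persists when $\gamma$ increases, and
both may be tested on finitely supported functions. From
$\|f-P^kf\|_q\le\min\{2\|f\|_q,k\|\Delta f\|_q\}$ and \eqref{tail}, we get
\begin{equation}\label{moment}
\|\Delta^\alpha f\|_q\lesssim\|f\|_q^{1-\alpha}\|\Delta f\|_q^\alpha,\qquad
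\|\Delta^\alpha P^k\|_{q\to q}\lesssim(k+1)^{-\alpha},
\end{equation}
also for $\alpha\in\{0,1\}$. Finally, by \eqref{tail} and \eqref{binom}, the symmetric
kernel of $\Delta^\alpha$ satisfies
\begin{equation}\label{ker}
\sum_{y:\,d(x,y)\ge\rho}|\Delta^\alpha(x,y)|\,m(y)\lesssim\rho^{-\alpha\beta}
\qquad(\rho>0).
\end{equation}

\begin{lemma}[Lacunary sums]\label{lac}
Let $p>2$, and let $(c_j)$ be a positive geometric sequence with a fixed ratio different
from $1$. If $\|g_j\|_\infty\lesssim c_j$, then
$\|\sum_jg_j\|_p^p\lesssim\sum_jc_j^{p-2}\|g_j\|_2^2$.
\end{lemma}

\begin{proof}
At a given point, let $S=\sum_jc_j^{p-2}g_j^2$. Then
$|g_j|\lesssim\min\{c_j,S^{1/2}c_j^{1-p/2}\}$. Splitting the sum at $c_j\approx S^{1/p}$
gives $\sum_j|g_j|\lesssim S^{1/p}$.
\end{proof}

\begin{lemma}[Cut-offs]\label{cut}
There is $K\ge2$ with the following property. Let $B=B(x,r)$, $r\ge1$ and
$T=\lceil r^\beta\rceil$. There is a function $v$ such that $0\le v\le1$,
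$\|\Delta v\|_\infty\lesssim1/T$ and $\|\nabla v\|_2^2\lesssim m(B)/T$, and such that the
\emph{cut-off} $\phi=\min\{1,(2v-\frac12)_+\}$ equals $1$ on $B(x,r+1)$ and vanishes
outside $B(x,Kr-1)$. Moreover, for every function $u$,
\begin{equation}\label{cacc}
\fint_B|\nabla u|^2\lesssim r^{-\beta}\omega^2+\omega\max_{B(x,Kr)}|\Delta u|,
\qquad\omega:=\osc_{B(x,Kr)}u.
\end{equation}
\end{lemma}

\begin{proof}
Take $v=P^T\1_{B(x,Kr/2)}$ with $K$ large, and use \eqref{tail} and \eqref{moment}. Note
that $\nabla\phi\le2\nabla v$. For \eqref{cacc}, we may assume that $|u|\le\omega$ on
$B(x,Kr)$. On an edge, denote differences by $\delta$ and means by a bar. Then
\[
\delta u\,\delta(\phi^2u)=\overline{\phi^2}\,|\delta u|^2
+2\bar u\bar\phi\,\delta u\,\delta\phi
\ge\tfrac12\overline{\phi^2}\,|\delta u|^2-2\omega^2|\delta\phi|^2.
\]
Against $\mu$, the left side sums to $\langle\Delta u,\phi^2u\rangle$, and \eqref{cacc}
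follows.
\end{proof}

The next two lemmas replace the Poincar\'e inequality, which is not available in $\G$.

\begin{lemma}[Counting]\label{count}
There is an integer $M$ with the following property. Let $k\ge1$, $\eta>0$, and let $u$
be a function. A ball $B(x,k^{1/\beta})$ cannot contain $M$ points $y_i$ such that
$|u(y_i)-u(y_j)|\ge2\eta$ for $i\ne j$ and
\begin{equation}\label{slow}
\mathbb E_{y_i}|u(X_k)-u(y_i)|^2\le\eta^2/2\quad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $B'=B(x,Ck^{1/\beta})$ with $C$ large. The sets $S_i=B'\cap\{|u-u(y_i)|<\eta\}$ are
disjoint. By \eqref{slow} and \eqref{tail}, $\mathbb P_{y_i}(X_k\in S_i)\ge\frac14$.
Since $p_k(y_i,\cdot)\lesssim1/m(B')$, we get $m(S_i)\gtrsim m(B')$.
\end{proof}

\begin{lemma}[Oscillation]\label{osc}
Let $G_k=\sum_{l<k}P^l$ and $B=B(x,k^{1/\beta})$, $k\ge1$. For bounded $u$,
\[
\osc_Bu\lesssim\max_B\big(G_k|\nabla u|^2\big)^{1/2}+k\|\Delta u\|_\infty.
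\]
\end{lemma}

\begin{proof}
The process $u(X_k)+\sum_{l<k}\Delta u(X_l)$ is a martingale whose increments have
conditional variance at most $2|\nabla u|^2(X_l)$. Therefore
\[
\mathbb E_y|u(X_k)-u(y)|^2\le4G_k|\nabla u|^2(y)+2k^2\|\Delta u\|_\infty^2.
\]
Let $\eta$ be a large multiple of the right side of the claim. Then all points of $B$
satisfy \eqref{slow}, and $u$ changes by at most $\eta$ along each edge of $B$. As $B$ is
connected, an oscillation greater than $3M\eta$ would contradict Lemma~\ref{count}.
\end{proof}

\section{Proof of Theorem \ref{ThA}}

From now on, $\beta>2$.

\subsection{First results}

We begin with what is true on every $\Gamma\in\G$.

\begin{proposition}\label{pos}
If $\|\nabla P^kf\|_p\lesssim(k+1)^{-\sigma}\|f\|_p$ for some $\sigma>0$, then
\Rz{p,\gamma} holds for $\gamma<\sigma$. For $p\ge2$, the assumption holds with
$\sigma=1/p$.
\end{proposition}

\begin{proof}
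Write $f=P^Nf+\sum_{k<N}P^k\Delta f$. Splitting $P^k$ in two and using \eqref{moment}, we
have $\|\nabla P^k\Delta f\|_p\lesssim(k+1)^{-\sigma-1+\gamma}\|\Delta^\gamma f\|_p$. Now
let $N\to\infty$. For the last claim, apply the Riesz--Thorin theorem between $L^2$ and
$L^\infty$ to the linear map $f\mapsto(P^kf(x)-P^kf(y))_{x\sim y}$.
\end{proof}

\begin{proposition}\label{neg}
\RR{p,\gamma} fails if $\gamma<\frac12$ and $\gamma\le\max\{\frac1p,\frac1\beta\}$.
\end{proposition}

\begin{proof}
Assume \RR{p,\gamma}. Let $B=B(x_0,r)$ with $r=2^J$ large, and let $V=m(B)$.

\step{1} Let $p\le2$. For the cut-off $\phi$ of $B$, \eqref{FK} and H\"older's inequality
give $V^{1/p}\lesssim r^{\beta\gamma}\|\nabla\phi\|_p\lesssim
r^{\beta\gamma-\beta/2}V^{1/p}$. So $\gamma\ge\frac12$.

\step{2} Let $p>2$. By monotonicity, it suffices to exclude $\gamma=\frac1p$ and
$\gamma=\frac1\beta$. If $f$ is supported in $B(x_0,Cr)$, we claim that
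\begin{equation}\label{2p}
\|\Delta^\gamma f\|_2\lesssim V^{\frac12-\frac1p}\|\Delta^\gamma f\|_p
\lesssim V^{\frac12-\frac1p}\|\nabla f\|_p.
\end{equation}
On $B(x_0,2Cr)$, this is H\"older's inequality. Outside that ball, \eqref{ker} and
Schur's test bound the $L^2$ norm of $\Delta^\gamma f$ by
$r^{-\beta\gamma}\|f\|_2\lesssim r^{-\beta\gamma}V^{\frac12-\frac1p}\|f\|_p$, and we
conclude with \eqref{FK}.

\step{3} Let $\gamma=\frac1p$. For $1\le j\le J$, take a maximal $2^{j+1}K$-separated set
$Z_j\subset B$, so that $\sum_{z\in Z_j}V(z,2^j)\approx V$. Let $\phi_{j,z}$ be the
cut-off of $B(z,2^j)$. With independent random signs, put
\[
u_j=\sum_{z\in Z_j}\pm\phi_{j,z},\qquad f=\sum_{j=1}^J2^{j\beta/p}u_j.
\]
We have $\nabla u_j\le1$ and $\|\nabla u_j\|_2^2\lesssim2^{-j\beta}V$. So
Lemma~\ref{lac} gives $\|\nabla f\|_p^p\lesssim JV$ for all signs. On the other hand, by
\eqref{FK}, the mean of $\|\Delta^{1/p}f\|_2^2$ is
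\[
\sum_{j,z}2^{2j\beta/p}\|\Delta^{1/p}\phi_{j,z}\|_2^2\gtrsim\sum_{j,z}V(z,2^j)\approx JV.
\]
Thus \eqref{2p} yields $J^{1/2}\lesssim J^{1/p}$, which is false.

\step{4} Let $\gamma=\frac1\beta$ and $f=(r-d(x_0,\cdot))_+$, so that
$\|\nabla f\|_p\lesssim V^{1/p}$. Fix $x_1$ with $d(x_0,x_1)=r/2$. Let $k$ be such that
$s=k^{1/\beta}\in[16M,r/8]$, and set $\eta=\lfloor s/8M\rfloor$.

Given $x\in B(x_1,r/8)$, let $z_1,\dots,z_M$ be the points at distance
$4\eta,\dots,4M\eta$ from $x$ on a geodesic to $x_0$. The balls $B(z_i,\eta)$ lie in
$B(x,s)$, and the values of $f$ on two of them differ by at least $2\eta$. By
Lemma~\ref{count}, one of these balls contains no point satisfying \eqref{slow} for $f$.
Its measure is $\approx V(x,s)$. Summing over a maximal $2s$-separated set of points $x$,
we get
\[
2\langle(I-P^k)f,f\rangle=\sum_ym(y)\,\mathbb E_y|f(X_k)-f(y)|^2\gtrsim k^{2/\beta}V.
\]
Now \eqref{binom}, with $\alpha=2/\beta<1$, gives
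$\|\Delta^{1/\beta}f\|_2^2\gtrsim V\log r$. This contradicts \eqref{2p}.
\end{proof}

\subsection{Further results}

We now build two weighted lines. Edges of $\Z$ are labelled by their left end. A function
$w>0$ on the edges defines the lazy graph $\Z_w$ with $\mu_{x,x+1}=w(x)$. For a set $I$
of edges, $w(I)=\sum_Iw$ is its mass and $w^{-1}(I)=\sum_I1/w$ is its resistance. The
\emph{flux} $\Phi(x)=w(x)(u(x+1)-u(x))$ of a function $u$ satisfies
\begin{equation}\label{flux}
\Phi(x-1)-\Phi(x)=m(x)\Delta u(x).
\end{equation}

Fix an odd integer $L\ge5$. Let $\epsilon\in(0,1)$ be such that $a=L-1+\epsilon$ and
$b=L-1+1/\epsilon$ satisfy $ab=L^\beta$. For $x\ge0$, set
$w_0(x)=w_0(-1-x)=\epsilon^{N(x)}$, where $N(x)$ counts the digits of $x$ in base $L$
that equal $(L-1)/2$. A \emph{block of level $j$} is a set of edges
$I=[iL^j,(i+1)L^j)$, $i\in\Z$. We have
\begin{equation}\label{block}
w_0(i+1)\approx w_0(i),\qquad\sum_Iw_0^s=w_0(i)^s(L-1+\epsilon^s)^j\quad(s\in\mathbb R).
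\end{equation}

The second weight has a neck at each point $x_k=L^{k+1}$, $k\ge1$. For $0\le j\le k$,
and omitting $k$ from the notation, put
\begin{gather*}
I_j=[x_k-L^j,x_k+L^j),\qquad Z_0=I_0,\qquad Z_j=I_j\setminus I_{j-1},\\
\eta=b^{-k},\qquad\theta_j=\min\{2^j,2^{k-j},k\}.
\end{gather*}
The zones $I_k$ of different necks are disjoint. Let $w_1=\eta b^j\theta_jw_0$ on $Z_j$,
let $w_1=w_0$ on the other edges $x\ge0$, and let $w_1(-1-x)=w_1(x)$. Since
$w_0(Z_j)\approx a^j$, $w_0^{-1}(Z_j)\approx b^j$ and $\sum_j1/\theta_j\approx1$,
\begin{equation}\label{neck}
w_1(Z_j)\approx w_1(I_j)\approx\eta\theta_jL^{j\beta},\quad
w_1^{-1}(Z_j)\approx\frac1{\eta\theta_j},\quad w_1^{-1}(I_k)\approx\frac1\eta.
\end{equation}

\begin{lemma}
$\Z_{w_0}$ and $\Z_{w_1}$ belong to $\G$.
\end{lemma}

\begin{proof}
Let $w$ be either weight. We claim that adjacent blocks of the same level have comparable
masses, and that
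\begin{equation}\label{reg}
w(I)\,w^{-1}(I)\approx L^{j\beta}
\end{equation}
for every block $I$ of level $j$. For $w_1$ we except from \eqref{reg} the halves of the
intervals $I_j$ with $j<k$, and their mirror images.

For $w_0$, the claim is \eqref{block}. For $w_1$, the ratio $w_1(I)/w_0(I)$ is
$\approx\eta b^l\theta_l$ if $I\subset Z_l$ or if $I$ is a half of $I_l$. Any other block
in $[0,\infty)$ consists of halves of zones $I_k$ and of edges where $w_1=w_0$. By
\eqref{neck}, its mass and resistance are comparable to those for $w_0$. Since
$\eta b^k\theta_k=1$ and $\theta_{l+1}\approx\theta_l$, the claim follows.

So $\Z_w$ is doubling and non-degenerate. Harmonic functions are monotone, hence
condition (b) of Proposition~\ref{Telcs} holds. It remains to estimate exit times. The
Green kernel of an interval $(x_-,x_+)$ is
\[
g(x,y)=\frac{w^{-1}([x_-,x))\;w^{-1}([y,x_+))}{w^{-1}([x_-,x_+))}\qquad(x\le y),
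\]
and the mean exit time from $x$ is $\sum_yg(x,y)m(y)$.

A ball of radius $r$ lies inside two adjacent blocks of level $j$, with $L^j\approx r$.
If both satisfy \eqref{reg}, the exit time is $\lesssim L^{j\beta}$. Otherwise, up to
reflection, they lie in some $I_{j+1}$. We bound $g(x,y)$ by the resistance between $y$
and the nearer end of $I_{j+1}$. By \eqref{neck}, the exit time is then
$\lesssim\sum_{l\le j+1}w(I_l)\,w^{-1}(Z_l)\lesssim L^{j\beta}$.

Conversely, for large $r$, the ball $B(x,r)$ contains on each side of $x$ three
consecutive blocks that satisfy \eqref{reg}, with $L^j\approx r$. Before leaving the
ball, the walk reaches the middle block of one of these triples. By the formula for $g$,
it then needs a mean time $\gtrsim L^{j\beta}$ to leave the triple.
\end{proof}

\begin{proposition}\label{cascade}
If $\gamma<\min\{\frac1p,1-\frac1\beta\}$ and $L$ is large enough, then \Rz{p,\gamma}
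holds on $\Z_{w_0}$.
\end{proposition}

\begin{proof}
Let $I$ be a block of level $j$, and let $I^*$ be its union with its two neighbors. Each
neighbor contains a vertex where $|u|\lesssim\fint_{I^*}|u|$. So some edge between these
two vertices has $|\Phi|\lesssim\fint_{I^*}|u|\big/w_0^{-1}(I)$. By \eqref{flux} and
\eqref{reg},
\[
\max_I|\Phi|\lesssim\frac1{w_0^{-1}(I)}\fint_{I^*}\big(|u|+L^{j\beta}|\Delta u|\big).
\]
Since $\|\nabla u\|_p^p\approx\sum|\Phi|^pw_0^{1-p}$, \eqref{block} and Jensen's
inequality give
\[
\|\nabla u\|_p\lesssim L^{-j\beta\sigma}\big(\|u\|_p+L^{j\beta}\|\Delta u\|_p\big),
\quad\text{where}\quad L^{\beta p\sigma}=\frac{ab^p}{L-1+\epsilon^{1-p}}.
\]
Taking $u=P^kf$ and $L^{j\beta}\approx k+1$, we get the assumption of
Proposition~\ref{pos}. As $L\to\infty$, we have $a\sim L$ and
$b\sim1/\epsilon\sim L^{\beta-1}$. Hence $\beta p\sigma$ tends to
\[
1+p(\beta-1)-\max\{1,(p-1)(\beta-1)\}=\min\{\beta,p(\beta-1)\}.\qedhere
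\]
\end{proof}

\begin{proposition}\label{necks}
On $\Z_{w_1}$, \RR{p,1/p} fails for every $p\in(1,2)$.
\end{proposition}

\begin{proof}
Fix $k$ and let $1\le j\le k$. Choose two functions on edges with values in $[0,1]$. The
first, $\psi_j$, equals $1$ on $I_{j-1}$ and is supported in $I_j$. The second, $\chi_j$,
equals $1$ on one block of level $j-1$ and is supported in $Z_j$. By interpolating
linearly in the mass, we ensure that their increments at a vertex $x$ are
$\lesssim m(x)/w_1(I_j)$.

Let $\Phi_j=\eta\psi_j-\lambda_j\chi_j$, where $\lambda_j$ is such that
$\sum\Phi_j/w_1=0$. By \eqref{neck}, $0<\lambda_j\lesssim\eta\theta_j$. Then $\Phi_j$ is
the flux of a function $u_j$ supported in $I_j$. By \eqref{flux} and \eqref{neck},
$|u_j|\lesssim1$ and $|\Delta u_j|\lesssim L^{-j\beta}$.

Put $q=p'>2$ and $u=\sum_ju_j$. We apply Lemma~\ref{lac} to $g_j=\Delta^{1/q}u_j$ with
$c_j=L^{-j\beta/q}$, using \eqref{moment} in $L^\infty$ and in $L^2$. This gives
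\[
\|\Delta^{1/q}u\|_q^q\lesssim\sum_jL^{-j\beta}w_1(I_j)\lesssim k^2\eta.
\]
Let $f=\1_{[-x_k,x_k]}$. Since $w_1(x_k)=\Phi_j(x_k)=\eta$, we have
$\|\nabla f\|_p\approx\eta^{1/p}$ and
\[
k\eta=|\E(f,u)|\le\|\Delta^{1/p}f\|_p\|\Delta^{1/q}u\|_q.
\]
So $\|\Delta^{1/p}f\|_p\gtrsim k^{1-2/q}\|\nabla f\|_p$, and $k$ is arbitrary.
\end{proof}

\subsection{Conclusion}

The ``if'' part of \textit{i.} follows from Propositions \ref{known}(a) and \ref{pos},
and that of \textit{iii.} is Proposition~\ref{neg}. Duality, that is,
Proposition~\ref{known}(b), gives the ``if'' parts of \textit{ii.} and \textit{iv.}

For the converses we also use Theorem~\ref{ThB}\,\textit{iii.} and
Proposition~\ref{final}, which are proved below independently of this section. If $p<2$
and $\gamma\le\frac1p$, then \RR{p,\gamma} fails on $\Z_{w_1}$. If $p\ge2$ and
$\gamma<\frac12$, it fails on the graph of Proposition~\ref{final} with $n>p$. This
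proves \textit{ii.}, and \textit{i.} follows by duality. Next, \Rz{p,\gamma} holds on
some graph of $\G$ if $\gamma\le\frac12$, by Theorem~\ref{ThB}\,\textit{iii.} with $D$
large. It also holds on some graph if $\gamma<\min\{\frac1p,1-\frac1\beta\}$, by
Proposition~\ref{cascade}. This proves \textit{iv.}, and \textit{iii.} follows by
duality. \qed

\section{Proof of Theorem \ref{ThB}}

\subsection{First results}

\begin{proposition}\label{RtoPI}
Let $\Gamma\in\G$ have dimension at most $D$. If \Rz{p,1/2} holds for some $p>2$ with
$p\ge2D/\beta$, then \eqref{PI} holds.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ so small that $\sigma=1-(1+\epsilon D)/p>\frac12$. Let $1\le k\le T$ be
integers, $s=k^{1/\beta}$ and $B=B(x,s)$. Let $v=P^Tg$ with $\|g\|_\infty\le1$.

\step{1} We claim that
\begin{equation}\label{dini}
k\fint_B|\nabla v|^2\lesssim J^{-2\sigma},\qquad J:=1+\lfloor\log_2(T/k)\rfloor.
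\end{equation}
The idea is to localize $v$ at $J$ different scales and to average. For $0\le j<J$, let
$t_j=2^jk$ and $B_j=B(x,J^\epsilon t_j^{1/\beta})$. Put
\[
f_j=P^{t_j}\big(\1_{B_j}P^{T-t_j}g\big),\qquad f=\frac1J\sum_jf_j.
\]
By \eqref{tail}, $|v-f|+k|\Delta(v-f)|\lesssim e^{-cJ^\epsilon}$ on $B(x,Ks)$. So
\eqref{cacc} gives $k\fint_B|\nabla(v-f)|^2\lesssim e^{-cJ^\epsilon}$.

By \eqref{moment}, $\|\Delta^{1/2}f_j\|_\infty\lesssim t_j^{-1/2}$ and
$\|\Delta^{1/2}f_j\|_2^2\lesssim m(B_j)/t_j$. Using \Rz{p,1/2}, Lemma~\ref{lac} and then
$D/\beta\le p/2$, we get
\[
\|\nabla f\|_p^p\lesssim J^{-p}\sum_jt_j^{-p/2}m(B_j)
\lesssim J^{-p+1+\epsilon D}k^{-p/2}m(B).
\]
H\"older's inequality completes the proof of \eqref{dini}.

\step{2} Take $T=Ak$, where $A$ is a large integer. We use \eqref{PM}, and \eqref{dini}
with $l=1,\dots,k$ in place of $k$. Since $2\sigma>1$,
\[
G_k|\nabla v|^2\lesssim\sum_{l=1}^k\frac1l\Big(1+\log\frac Tl\Big)^{-2\sigma}
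\lesssim(\log A)^{1-2\sigma}.
\]
Moreover $k\|\Delta v\|_\infty\lesssim1/A$. By Lemma~\ref{osc}, we can fix $A$ so that
$\osc_Bv\le1$ for every $g$. This means that $\|p_T(y,\cdot)-p_T(z,\cdot)\|_1\le1$ for
$y,z\in B$. So the function $h=\min\{p_T(y,\cdot),p_T(z,\cdot)\}$ has mass at least
$\frac12$. By \eqref{tail}, it has mass at least $\frac14$ in $B(x,Cs)$. The
Cauchy--Schwarz inequality yields
\[
p_{2T}(y,z)\ge\|h\|_2^2\gtrsim1/m(B)\qquad(y,z\in B).
\]

\step{3} The rest is classical. Let $B'=B(x,\Lambda s)$, and let $\tilde P$ be the
reversible chain on $B'$ obtained by suppressing the jumps that leave $B'$. For
$y,z\in B$ and $\Lambda$ large, the Markov property and \eqref{UE} give
\[
\tilde p_{2T}(y,z)\ge p_{2T}(y,z)-\sup_{l\le2T,\ z'\notin B'}p_l(z',z)\gtrsim1/m(B).
\]
Therefore, for every function $u$,
\[
\sum_B|u-u_B|^2m\lesssim\langle(I-\tilde P^{2T})u,u\rangle
\le2T\langle(I-\tilde P)u,u\rangle\lesssim s^\beta\sum_{B'}|\nabla u|^2m.\qedhere
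\]
\end{proof}

\begin{proposition}\label{noRR}
Suppose that $\Gamma\in\G$ satisfies \eqref{PI} or has dimension at most $\beta$. Then
\RR{q,1/2} fails for every $q\in(1,2)$.
\end{proposition}

\begin{proof}
Assume \RR{q,1/2}. Let $v,\phi,T$ be given by Lemma~\ref{cut} for a large ball
$B(x_0,r)$ of measure $V$. Put $F=T|\nabla v|^2$ and $\nu=Fm$, so that
$\nu(\Gamma)\lesssim V$. We will find too much of $\nu$ on disjoint sets attached to
different scales.

\step{1} By \eqref{FK} and \RR{q,1/2},
\[
V\le\|\phi\|_q^q\lesssim T^{q/2}\|\nabla\phi\|_q^q\lesssim\sum_{B(x_0,Kr)}F^{q/2}m.
\]
As $q<2$, H\"older's inequality shows that $F\gtrsim1$ on a subset of $B(x_0,Kr)$ of
measure $\gtrsim V$. By the maximal theorem, we obtain a set $E\subset B(x_0,Kr)$ with
$m(E)\gtrsim V$ on which $F\gtrsim1$ and $\M_1F\lesssim1$.

For $4K\le s\le r$, let $E_s$ be the set of $x\in E$ such that
$m(E\cap B(x,s/4K))\ge c\,V(x,s)$. Covering $E\setminus E_s$ by balls centered on a
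maximal $s/4K$-separated subset gives $m(E\setminus E_s)\lesssim cV$. So
$m(E_s)\gtrsim V$ for a small constant $c$.

Let $x\in E_s$. Then $\fint_{B(x,s/4K)}|\nabla v|^2\gtrsim1/T$, and \eqref{cacc} gives
$\osc_{B(x,s/4)}v\gtrsim(s^\beta/T)^{1/2}$. Let $\delta\in(0,\frac14)$ and
$s\ge s_0(\delta)$, with $s_0(\delta)$ large. Put $k=\lfloor(\delta s)^\beta\rfloor$ and
$\rho=k^{1/\beta}$. Every point of $B(x,s/4)$ is reached from $x$ in $\lesssim1/\delta$
steps of length at most $\rho$ inside this ball. Hence some $y\in B(x,s/4)$ satisfies
\begin{equation}\label{big}
\osc_{B(y,\rho)}v\gtrsim\delta\,(s^\beta/T)^{1/2}.
\end{equation}
Here and in Step 2, the implicit constants do not depend on $\delta$.

\step{2} Let $\Omega_s=\{\M_sF>\Lambda\}$. These sets decrease with $s$. By doubling, we
can fix $\Lambda$ so that $B(x,s)\cap\Omega_s=\emptyset$ for all $x\in E$ and $s\ge1$.
Put $s'=s/\log s$. We claim that, for $\delta$ small, $s_0(\delta)\le s\le r$ and
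$x\in E_s$,
\begin{equation}\label{mass}
\nu\big(B(x,s)\cap\Omega_{s'}\big)\ge\delta^\beta\,V(x,s)/\log s.
\end{equation}
Suppose not. Write $F=F_1+F_2$ with $F_2=F\1_{B(x,s)\cap\Omega_{s'}}$. Then
\begin{equation}\label{F1}
\M_{s'}F_1\lesssim1\quad\text{on }B(x,s/2).
\end{equation}
Indeed, radii larger than $s/2$ are controlled by $\M_1F(x)$. A smaller ball lies in
$B(x,s)$, so either $F_1$ vanishes on it or it contains a point outside $\Omega_{s'}$.

We now show that
\begin{equation}\label{small}
\osc_{B(y,\rho)}v\lesssim(k/T)^{1/2}\le\delta^{\beta/2}(s^\beta/T)^{1/2}.
\end{equation}
Since $\beta>2$, this contradicts \eqref{big} for small $\delta$ and proves \eqref{mass}.
Let $z\in B(y,\rho)\subset B(x,s/2)$.

Assume first that the dimension is at most $\beta$. By \eqref{PM} and \eqref{F1}, for
$l<k$,
\[
P^lF_1(z)\lesssim1+\frac{(s')^\beta}{l+1},\qquad
P^lF_2(z)\lesssim\frac{s^\beta}{l+1}\,\frac{\|F_2\|_1}{V(x,s)}.
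\]
So $G_kF(z)\lesssim k+s^\beta(\log s)^{1-\beta}+(\delta s)^\beta\lesssim k$, and
Lemma~\ref{osc} gives \eqref{small}.

Assume next \eqref{PI}. For $s\ge s_0(\delta)$, we have $\rho\ge s'$ and
$\|F_2\|_1\le V(y,\rho)$. Hence $\M_\rho F(y)\lesssim1$. With $\bar v=v_{B(y,\rho)}$,
\eqref{PI} and a telescoping sum give
$\fint_{B(y,2^i\rho)}|v-\bar v|\lesssim2^{i\beta/2}(k/T)^{1/2}$ for all $i\ge0$. By
\eqref{UE}, $|P^kv(z)-\bar v|\lesssim(k/T)^{1/2}$. As $|v-P^kv|\lesssim k/T$, we again
get \eqref{small}.

\step{3} Fix $\delta$, and sum \eqref{mass} over a maximal $2s$-separated subset of
$E_s$. This gives
\[
\nu(\Omega_{s'}\setminus\Omega_s)\gtrsim V/\log s\qquad(s_0\le s\le r).
\]
For $s_i=i^{2i}$, $i\ge2$, we have $s_{i+1}'\ge s_i$. So the sets
$\Omega_{s_i'}\setminus\Omega_{s_i}$ are disjoint, and
$\sum_{s_0\le s_i\le r}(i\log i)^{-1}\lesssim1$. This is false when $r\to\infty$.
\end{proof}

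Proposition~\ref{noRR}, together with Proposition~\ref{known}(a) and (b), proves
Theorem~\ref{ThB}\,\textit{ii.} Item \textit{i.} follows from \textit{ii.} and
Proposition~\ref{RtoPI}.

\subsection{Further results}

We turn to \textit{iii.} Let $n=2D/\beta>2$. Choose bounded sequences of integers
$N_j\ge2$ and $b_j\ge1$ such that
\[
R_j:=N_1\cdots N_j\approx2^{j\beta/2},\qquad b_1\cdots b_j\approx R_j^{n-1},
\]
with $R_0=1$. A greedy choice between two values does this, because $\beta>2$ and $n>1$.
Let $H=\bigoplus_{j\ge1}\Z/b_j\Z$, and let $H_j$ be the subgroup spanned by the first $j$
coordinates. The \emph{level} of an integer $a\ne0$ is the least $j$ such that
$R_j\nmid a$.

\medskip\noindent{\bf The Laakso graph $\Gamma_0$.} Its vertices $[a,h]$ are the points
of $\Z\times H$, where $(a,h)$ and $(a,h')$ are identified if $a$ has level $j$ and
$h,h'$ differ only in the coordinate $j$. Each $(a,h)\in\Z\times H$ labels an edge of
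weight $1$ from $[a,h]$ to $[a+1,h]$, and the weights of parallel edges add up. We write
$|x-y|$ for the distance in $\Gamma_0$, and
\[
df(a,h)=f[a+1,h]-f[a,h].
\]
Norms of $df$ refer to the counting measure on $\Z\times H$. A \emph{cell of level $j$}
is a set of edges
\[
Q=[\iota R_j,(\iota+1)R_j)\times(h+H_j),\qquad\iota\in\Z,\quad h_1=\dots=h_j=0.
\]
The cells form nested partitions, and $\#Q\approx R_j^n$. The \emph{spine} of $Q$ is the
path $a\mapsto[a,h]$ from $\iota R_j$ to $(\iota+1)R_j$.

\medskip\noindent{\bf The graph $\Gamma$.} Fix $\epsilon\in(0,1]$. In each cell of level
$j\ge1$ with $N_j\ge3$, add one edge of weight $\epsilon$ between
\[
[\iota R_j+R_{j-1},h]\quad\text{and}\quad[(\iota+1)R_j-R_{j-1},h].
\]
We call it a \emph{chord of level $j$}. Finally, add loops to make the graph lazy. Each
vertex is an end of at most one chord. So $\Gamma$ has bounded degree, it is
non-degenerate, and $m\approx1$. The notation $d$, $B(x,r)$, $\Delta$, $\nabla$, $\E$
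refers to $\Gamma$.

\begin{lemma}\label{geom}
For $r\ge1$, balls of $\Gamma_0$ of radius $r$ have measure $\approx r^n$, and
$V(x,r)\approx r^D$. Moreover $d(x,y)\lesssim|x-y|^{2/\beta}$.
\end{lemma}

\begin{proof}
Let $\delta_j$ be the largest $d$-distance between the ends of a spine of level $j$.
Using the chord if there is one, we get $\delta_j\le2\delta_{j-1}+1$, so
$\delta_j\lesssim2^j$. The spines of the children of a cell form a connected set, since
the parallel ones meet at the abscissa $\iota R_j+R_{j-1}$. Summing over the levels, a
cell of level $j$ has diameter $\lesssim2^j$ in $\Gamma$, and $\lesssim R_j$ in
$\Gamma_0$.

Call the multiples of $R_j$ \emph{walls}. A path that goes from a wall to the next one,
using no chord of level $>j$, has length at least $2^j$. Indeed, it crosses the first and
the last subinterval of length $R_{j-1}$, inside which all chords have level $<j$, and we
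conclude by induction. Chords of level $>j$ join walls, and they match each wall with at
most one other. So a path of length $<2^j$ meets at most two walls, and if it meets two,
they are matched. The first wall it meets is one of the two nearest to its origin. It can
change a coordinate $h_i$ with $i>j$ only at a wall of level $i$. Hence $B(x,2^j-1)$ is
covered by boundedly many cells of level $j$. The same holds, more simply, for balls of
$\Gamma_0$ of radius $<R_j$. As $R_j^n\approx2^{jD}$, the lemma follows.
\end{proof}

Let $A_i$ be the average over the coordinate $i$ of $H$. It acts on functions of vertices
and of edges, and $A_i(df)=d(A_if)$. By construction, $(I-A_i)f$ vanishes at the
abscissae of level $i$. We also view $f$ as the function $(a,h)\mapsto f[a,h]$ on edges,
and we let $f_Q$ be its mean on $Q$. Finally, $f^\sharp$ denotes the maximal function,
over balls of $\Gamma_0$, of $x\mapsto\max_{e\ni x}|df(e)|$.

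\begin{lemma}\label{trace}
Let $f$ be finitely supported, $1<q<n$ and $R\ge1$. For a chord $xy$, let $j(xy)$ be its
level. With constants independent of $\epsilon$ and locally bounded in $q$,
\begin{gather}
\|f\|_2^{2+4/n}\lesssim\|df\|_2^2\,\|f\|_1^{4/n},\label{nash}\\
|f(x)-f(y)|\lesssim|x-y|\,\big(f^\sharp(x)+f^\sharp(y)\big),\label{haj}\\
\sum_{\text{chords }xy}|f(x)-f(y)|^q\lesssim\|df\|_q^q,\label{T1}\\
\sum_{\text{chords }xy}\min\Big\{1,\frac{R_{j(xy)}}R\Big\}^2\big(f(x)^2+f(y)^2\big)
\lesssim\|df\|_2^2+R^{-2}\|f\|_2^2.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q$ be a cell of level $j$, and let $1\le s<\infty$. For $i\le j$, each interval of
length $R_i$ contains an abscissa of level $i$. Summing along lines, we get
$\|(I-A_i)f\|_{\ell^s(Q)}\lesssim R_i\|df\|_{\ell^s(Q)}$. The $A_i$ are commuting
contractions, and $A_1\cdots A_jf$ depends only on $a$ in $Q$. Therefore
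\begin{equation}\label{cellP}
\|f-f_Q\|_{\ell^s(Q)}\lesssim R_j\|df\|_{\ell^s(Q)}.
\end{equation}
Summing over $Q$ gives $\|f\|_2\lesssim R_j\|df\|_2+R_j^{-n/2}\|f\|_1$, and \eqref{nash}
follows by choosing $j$.

If $x$ is the initial vertex of an edge $e$, let $Q_i(x)$ be the cell of level $i$ that
contains $e$. By \eqref{cellP},
\begin{equation}\label{tele}
|f(x)-f_{Q_l(x)}|\lesssim\sum_{i=1}^lR_i^{1-n/s}\|df\|_{\ell^s(Q_i(x))}.
\end{equation}
With $s=1$, the right side is $\lesssim R_lf^\sharp(x)$. Two cells of level $l$ with a
common vertex $[a,h]$ share all the vertices $[a,h+h']$, $h'\in H_l$. The mean of $f$ on
these vertices differs from $f_Q$ by at most $R_l$ times the mean of $|df|$ on $Q$, for
each of the two cells $Q$. If $|x-y|<R_l$, then $x$ and $y$ are joined by a bounded chain
of such cells. This proves \eqref{haj}.

For an end $x$ of a chord of level $j$, take $e$ on the spine of the cell of that chord.
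A given cell of level $i$ equals $Q_i(x)$ for at most three ends $x$ of chords of level
$\ge i$. Since $\sum_iR_i^{1-n/q}<\infty$, \eqref{tele} and Minkowski's inequality give
\[
\sum_x|f(x)-f_{Q_{l(x)}(x)}|^q\lesssim\|df\|_q^q
\]
for any choice of $l(x)$ not exceeding the level of the chord of $x$. Taking $l(x)$ equal
to this level gives \eqref{T1}. For \eqref{T2}, take $q=2$ and $l(x)=\min\{j,J\}$, where
$R_J\approx R$. The means then contribute at most a multiple of
$\sum_{l\le J}(R_l/R)^2R_l^{-n}\|f\|_2^2\lesssim R^{-2}\|f\|_2^2$.
\end{proof}

\begin{proposition}\label{inG}
$\Gamma$ belongs to $\G$.
\end{proposition}

\begin{proof}
Since $\E(f,f)\ge\|df\|_2^2$, the Nash inequality \eqref{nash} gives
$p_k\lesssim k^{-n/2}=k^{-D/\beta}$, and the same bound for the kernel of $e^{-t\Delta}$
\cite{CKS87}. So, from any starting point, the walk is outside $B(x,r)$ at time
$\lceil Cr^\beta\rceil$ with probability at least $\frac12$. The mean exit time is
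therefore $\lesssim r^\beta$. By Proposition~\ref{Telcs}(a), only the reverse bound
remains. We prove it for the continuous-time walk $(Y_t)$, which has the same mean exit
times.

\step{1} We use Davies' method \cite{Dav87}. Let $t\ge1$, $R=t^{1/2}$, $r=t^{1/\beta}$
and $S\subset\Gamma$. Put
\[
\psi(x)=\inf_y\big\{d(S,y)/r+|x-y|/R\big\}.
\]
This function is $1/R$-Lipschitz on $\Gamma_0$. By Lemma~\ref{geom},
$d(x,y)/r\le C+|x-y|/R$, so $|\psi-d(S,\cdot)/r|\le C$. Thus $\psi$ varies by
$\lesssim\min\{1,R_j/R\}$ along a chord of level $j$. For $0<\alpha\le1$, \eqref{T2}
gives
\begin{align*}
\E(e^{\alpha\psi}f,e^{-\alpha\psi}f)
&=\E(f,f)-\sum_{x,y}\mu_{xy}f(x)f(y)\big(\cosh(\alpha\psi(x)-\alpha\psi(y))-1\big)\\
&\ge\E(f,f)-C\alpha^2\big(\|df\|_2^2+t^{-1}\|f\|_2^2\big).
\end{align*}
For a small fixed $\alpha$, this is at least $-t^{-1}\|f\|_2^2$. So
$e^{\alpha\psi}e^{-t\Delta}e^{-\alpha\psi}$ has norm at most $e$ on $L^2$, and
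\begin{equation}\label{DG}
\|\1_{S'}e^{-t\Delta}\1_S\|_{2\to2}\lesssim e^{-\alpha d(S,S')/t^{1/\beta}}.
\end{equation}

\step{2} Let $\pi(\rho,t)=\sup_x\mathbb P_x(d(x,Y_t)>\rho)$ and $\theta=2^{1/(2\beta)}$.
Take $t\ge1$ and $\rho=\lambda t^{1/\beta}$ with $\lambda\ge1$. The density of $Y_t$ has
$L^2$ norm $\lesssim t^{-D/(2\beta)}$. We apply the Markov property at time $t$, and
\eqref{DG} with $S'=B(x,\rho)$ and $S=B(x,\theta^{l+1}\rho)\setminus B(x,\theta^l\rho)$.
This gives
\[
\pi(\theta\rho,2t)-\pi(\rho,t)\lesssim
\sum_{l\ge1}(\theta^l\lambda)^{D/2}e^{-\alpha(\theta^l-1)\lambda}\lesssim1/\lambda.
\]
Now start from $(\Lambda t^{1/\beta},t)$, and divide repeatedly the radius by $\theta$
and the time by $2$, until the time lies in $[1,2)$. At each step $\lambda$ is multiplied
by $\theta$. At times less than $2$, counting jumps gives $\pi(\rho,\cdot)\le2/\rho$.
Hence $\pi(\Lambda t^{1/\beta},t')\lesssim1/\Lambda$ whenever $t\ge1$ and $t'\le t$. Fix
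$\Lambda$ large. By the strong Markov property, the walk leaves
$B(x,2\Lambda t^{1/\beta})$ before time $t$ with probability at most $\frac12$.
\end{proof}

\begin{proposition}\label{RRall}
\RR{q,1/2} holds on $\Gamma$ for every $q\in(1,\infty)$.
\end{proposition}

\begin{proof}
For $q\ge2$, use Proposition~\ref{known}(a) and (b). Let $q<2$. We truncate $f$ in
$\Gamma_0$ and estimate the remainder in $\Gamma$.

Let $f$ be finitely supported, $\lambda>0$ and $\Omega=\{f^\sharp>\lambda\}$. This set is
finite. By \eqref{haj}, the restriction of $f$ to $\Omega^c$ extends to a function $g$
that is $C\lambda$-Lipschitz on $\Gamma_0$. By \eqref{T1},
\[
\|\Delta^{1/2}g\|_2^2\lesssim\|dg\|_2^2\lesssim\sum\min\{f^\sharp,\lambda\}^2.
\]
The function $b=f-g$ is supported in $\Omega$. Let $\delta(y)$ be the distance in
$\Gamma_0$ from $y\in\Omega$ to $\Omega^c$. By \eqref{haj},
$|b(y)|\lesssim\delta(y)f^\sharp(y)$.

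Let $\Omega^*=\bigcup_{y\in\Omega}B(y,\delta(y)^{2/\beta})$. By Lemma~\ref{geom},
$\Omega$ fills a fixed proportion of each ball $B(y,C\delta(y)^{2/\beta})$. So
$m(\Omega^*)\lesssim m(\Omega)$, by the maximal theorem in $\Gamma$. By \eqref{ker},
\[
\|\Delta^{1/2}b\|_{L^1(\Gamma\setminus\Omega^*)}
\lesssim\sum_{y\in\Omega}\frac{|b(y)|}{\delta(y)}\lesssim\sum_\Omega f^\sharp.
\]
Altogether,
\[
m\{|\Delta^{1/2}f|>\lambda\}\lesssim
\lambda^{-2}\sum\min\{f^\sharp,\lambda\}^2+\lambda^{-1}\sum_{f^\sharp>\lambda}f^\sharp.
\]
Integrating against $\lambda^{q-1}d\lambda$ gives
$\|\Delta^{1/2}f\|_q\lesssim\|f^\sharp\|_q\lesssim\|df\|_q\lesssim\|\nabla f\|_q$.
\end{proof}

The last ingredient only involves $\Gamma_0$.

\begin{lemma}\label{hodge}
Let $1<p<\infty$. For finitely supported $f$,
\[
\|df\|_p\le C_p\sup\Big\{\sum df\,dg\ :\ g\text{ finitely supported},\
\|dg\|_{p'}\le1\Big\},
\]
where $C_p$ is locally bounded in $p$.
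\end{lemma}

\begin{proof}
Let $\mathcal D$ be the closure in $\ell^2(\Z\times H)$ of the differentials of finitely
supported functions, and let $\Pi$ be the orthogonal projection onto $\mathcal D$. Let
$\omega$ be supported in a cell $Q=U\times(h+H_j)$, with $\sum\omega=0$. We claim that
$\Pi\omega=dg$ for a finitely supported $g$, and that $dg$ is supported in a set $Q^*$
that depends only on $Q$ and satisfies $\#Q^*\lesssim\#Q$.

Write $\omega=A_1\cdots A_j\omega+\sum_{i\le j}\omega_i$, with
$\omega_i=(I-A_i)A_1\cdots A_{i-1}\omega$. On $Q$, the first term depends only on $a$,
and it has sum zero. It is therefore the differential of a function supported at the
interior abscissae of $Q$, and $\Pi$ fixes it.

For $\omega_i$, let $U_i$ be the interval $U$ extended by $R_{i-1}$ on both sides. Its
ends have level $i$. Let $H'$ be spanned by $H_j$ and by the coordinates indexed by the
levels of the nonzero ends of $U$. Put $Q_i=U_i\times(h+H')$. An edge of $Q_i$ can meet
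an edge outside $Q_i$ only at an end of $U_i$, where $(I-A_i)g$ vanishes for every $g$.
So the orthogonal projection $S_i=\1_{Q_i}(I-A_i)$ maps $\mathcal D$ into the
finite-dimensional space of differentials of functions supported on the vertices of
$Q_i$. In particular $S_i$ preserves $\mathcal D$, so it commutes with $\Pi$. Hence
$\Pi\omega_i=S_i\Pi\omega_i$, and the claim holds with $Q^*=Q\cup\bigcup_iQ_i$.

By the claim and the Calder\'on--Zygmund decomposition along cells, $\Pi$ is of weak type
$(1,1)$. By interpolation and self-adjointness, it is bounded on $\ell^{p'}$. Finite sums
of functions $\omega$ as above are dense in $\ell^{p'}$, because $p'>1$. For such a sum,
$\sum df\,\omega=\sum df\,\Pi\omega=\sum df\,dg$, with
$\|dg\|_{p'}\lesssim\|\omega\|_{p'}$.
\end{proof}

\begin{proposition}\label{final}
Let $2<p_0<n$. If $\epsilon$ is small enough, then \Rz{p,1/2} holds on $\Gamma$ for
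$1<p\le p_0$. Moreover, \RR{p,\gamma} fails on $\Gamma$ whenever $p<n$ and
$\gamma<\frac12$.
\end{proposition}

\begin{proof}
By \eqref{T1}, $\|\nabla f\|_q\approx\|df\|_q$ for $1<q<n$. The case $p\le2$ is
Proposition~\ref{known}(a), so let $2<p\le p_0$. For finitely supported $f$ and $g$,
Proposition~\ref{RRall} and \eqref{T1} give
\begin{align*}
\sum df\,dg&=\langle\Delta^{1/2}f,\Delta^{1/2}g\rangle
-\epsilon\sum_{\text{chords }xy}(f(x)-f(y))(g(x)-g(y))\\
&\le\big(C_{\epsilon,p}\|\Delta^{1/2}f\|_p+C\epsilon\|df\|_p\big)\|dg\|_{p'}.
\end{align*}
Here $C$ depends neither on $\epsilon$ nor on $p\in[2,p_0]$. We apply Lemma~\ref{hodge},
and for small $\epsilon$ we absorb the second term. This proves \Rz{p,1/2}.

For the last assertion, let $f=(R-|\cdot-x_0|)_+$ with $R$ large. Then
$\|f\|_p\approx R^{1+n/p}$ and $\|\nabla f\|_p\lesssim R^{n/p}$. Since $f$ is supported
in $B(x_0,CR^{2/\beta})$, \RR{p,\gamma} and \eqref{FK} would give
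$R\lesssim R^{2\gamma}$.
\end{proof}

Lemma~\ref{geom} and Propositions \ref{inG}, \ref{RRall} and \ref{final} prove
Theorem~\ref{ThB}\,\textit{iii.} \qed

\end{document}
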